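# Sharp decay rates under non-linear damping: a non-linear Borichev–Tomilov theorem and Haraux's optimality problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a passive system with a monotone damping that is non-degenerate at the origin decays like $t^{-1/\alpha}$ if and only if the resolvent of the linearly damped system grows at most like $|s|^\alpha$ on the imaginary axis. The control operator may be unbounded, and no observability or smoothness is assumed. We also obtain sharp rates for degenerate dampings, and treat pointwise saturating and superlinear dampings on surfaces. We then prove that the classical energy decay rate $t^{-2/(p-1)}$ for $\psi_{tt}-\Delta\psi+|\psi_t|^{p-1}\psi_t=0$ is optimal for individual solutions. On an interval it is the exact rate of every non-zero strong solution. On any bounded domain, generic solutions satisfy the matching lower bound along a sequence of times.

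## 1. Introduction and results

We study two questions about the equation $\dot x=Ax-B\phi(B^*x)$ and its model case

$$\psi_{tt}-\Delta\psi+a\,g(\psi_t)=0\quad\text{in }\Omega,\qquad E(t)=\int_\Omega|\nabla\psi|^2+\psi_t^2. \tag{1}$$

**Does the linear resolvent determine the non-linear decay rate?** For linear damping, decay of classical solutions is governed by the resolvent on the imaginary axis. This is due to Batty–Duyckaerts [BD], Borichev–Tomilov [BT] and Rozendaal–Seifert–Stahn [RSS].

Most of the non-linear theory concerns systems that are exponentially stable under linear damping [N, HZ, LT, MV, Al], as does the recent work [Ma] on unbounded $B$. Beyond that case, there are rates in particular geometries [Ph] and rates derived from weak observability [ABE]. The real-resolvent criterion of [CDM] relies on a coercivity inequality that is not available here.

The strongest general result we know is that of Paunonen and Seifert [PS]. They deduce the rate $t^{-1/\alpha}$ from resolvent growth $O(|s|^\alpha)$ under three further assumptions:

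- $B$ is bounded.
- A fixed-time estimate $\|(I-A)^{-\beta}x\|^2\lesssim\int_0^\tau\|B^*e^{tA}x\|^2dt$ holds.
- Unless $2\beta\le\alpha$, the map $\phi$ agrees with a multiple of the identity at $0$ to order greater than $1+\alpha/2$.

They leave unbounded $B$ as an open problem. The second assumption excludes waves with a ray that never meets the support of the damping.

**Are the classical rates attained?** Let $a=1$ and $g(s)=|s|^{p-1}s$, with $p>1$ and $(n-2)p\le n+2$ in dimension $n$. Then $E(t)=O(t^{-2/(p-1)})$ [N, HZ]. Haraux [H4, Problem 4.1] asks whether some solution decays at exactly this rate, and whether some solution does not. He describes both questions as apparently open for every domain and every $p$.

The known lower bounds for regular solutions are $t^{-3/(p-1)}$ for $n=1$, and weaker ones in higher dimensions [H3, H4]. Optimality is known for one-dimensional boundary damping [VM] and for a non-local model [GGH].

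### 1.1. The abstract theorem

Let $X,U$ be complex Hilbert spaces. A *passive system* is a linear subspace $\Sigma\subset X\times X\times U\times U$ such that

$$\operatorname{Re}\langle z,x\rangle\le\operatorname{Re}\langle u,y\rangle\qquad\text{for all }(z,x,u,y)\in\Sigma. \tag{2}$$

The basic example is $z=Ax+Bu$, $y=B^*x$, with $A$ dissipative. The definition also covers all impedance passive system nodes and boundary control systems, with no admissibility assumption.

We assume that the linear feedback $u=-y$ gives a contraction semigroup. That is, $\{(x,z):(z,x,-y,y)\in\Sigma\text{ for some }y\}$ is the graph of a generator $A_1$. In the basic example, $A_1=A-BB^*$. When $i[-R,R]\subset\rho(A_1)$, put

$$M(R)=\max\Big\{1,\ \sup_{|s|\le R}\|(is-A_1)^{-1}\|\Big\}.$$

Let $\phi:U\to U$ be monotone and put $d(y)=\operatorname{Re}\langle\phi(y),y\rangle$. We assume that, for some $p\ge1$ and $\delta_0,C_0>0$,

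$$\|y\|^{p+1}+\|\phi(y)\|^{p+1}\le C_0\,d(y)\qquad\text{whenever }\|y\|\le\delta_0. \tag{3}$$

For $p=1$ this is a sector condition near $0$, and it holds under the hypotheses of [PS]. Nothing is assumed at infinity.

A *solution* is a locally Lipschitz map $x:[0,\infty)\to X$ such that $(\dot x,x,-\phi(y),y)\in\Sigma$ almost everywhere, with $y$ and $\phi(y)$ strongly measurable. By (2) and monotonicity, $\|x(t+h)-x(t)\|$ is non-increasing in $t$. Hence $\dot x$ is bounded, and $\|\dot x\|_\infty=\|\dot x(0)\|$ for classical solutions. For $K>0$ set

$$\omega_K(t)=\sup\{\|x(t)\|: x\text{ is a solution},\ \|x(0)\|\le K,\ \|\dot x\|_\infty\le K\}.$$

We call the feedback *well posed* if for each $f\in X$ there is $(z_0,x_0,-\phi(y_0),y_0)\in\Sigma$ with $x_0-z_0=f$, together with a solution satisfying $x(0)=x_0$ and $\|\dot x\|_\infty\le\|z_0\|$. This is the usual outcome of maximal monotonicity [Br]. It holds whenever $B$ is bounded and $\phi$ is continuous. See [HP] for the existence theory with unbounded $B$.

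**Theorem A.** *Assume (3) and let $K>0$.*

**(a)** *If $i\mathbb R\subset\rho(A_1)$, there is $C>0$ such that*

$$\omega_K(t)\le\frac{C}{\Lambda^{-1}(t/C)},\qquad\text{where}\quad\Lambda(R)=\int_1^R s^{p-2}M(s)^{(p+1)/2}\,ds.$$

*In particular, if $M(R)=O(R^\alpha)$ with $\alpha\ge0$, and $\gamma:=p-1+\alpha(p+1)/2$ is positive, then $\omega_K(t)=O(t^{-1/\gamma})$. This exponent is best possible for every such pair $(p,\alpha)$.*

**(b)** *Let $p=1$ and let the feedback be well posed. Then $\omega_K(t)\to0$ if and only if $i\mathbb R\subset\rho(A_1)$. For $\alpha>0$,*

$$\omega_K(t)=O(t^{-1/\alpha})\iff i\mathbb R\subset\rho(A_1)\ \text{ and }\ M(R)=O(R^\alpha).$$

This removes all three assumptions of [PS] and adds the converse. If $p=1$ and $M$ has positive increase, then $\Lambda\lesssim M$, so (a) also extends the rate of [RSS] to non-linear damping.

### 1.2. Pointwise damping

In (1), let $\Omega$ be a bounded domain in $\mathbb R^n$ with Dirichlet conditions, or a closed connected Riemannian $n$-manifold. Let $0\le a\in L^\infty(\Omega)$, and let $g:\mathbb R\to\mathbb R$ be continuous and non-decreasing.

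The state is $x=(\psi,v)$, with *velocity* $v=\psi_t$. It lies in $X=H^1_0\times L^2$, normed so that $\|x\|^2=E$. On a closed manifold, $H^1_0$ is replaced by $H^1$ modulo constants. Put $A_\kappa(\psi,v)=(v,\Delta\psi-\kappa av)$ and $A=A_0$. Solutions are real, and resolvents refer to the complexification. Here $\omega_K(t)$ denotes the supremum of $\|x(t)\|$ over data with $\|x_0\|+\|Ax_0\|\le K$.

Pointwise saturations and superlinear powers do not satisfy (3) on $L^2$, so they need a separate argument.

**Theorem B.** *Let $p\ge1$ and $c|s|^p\le|g(s)|\le C|s|$ for $|s|\le1$. For $|s|\ge1$, assume one of the following:*

1. *$c|s|\le|g(s)|\le C|s|$;*
2. *$n\le2$ and $|g(s)|\le C|s|^q$ for some $q$.*

**(a)** *The upper bounds of Theorem A(a) hold for (1). If $p=1$, so do the equivalences of Theorem A(b).*

**(b)** *Suppose that*

$$\|f\|_2\le C\big(\|(\Delta+s^2)f\|_2+\|\sqrt a f\|_2\big)\qquad(s\in\mathbb R,\ f\in D(\Delta)). \tag{4}$$

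*Then $\omega_K(t)=O(t^{-1/\max\{2,p-1\}})$.*

For example, let $\Omega=(0,1)^2$ and let $a$ be the indicator of $(0,\frac12)\times(0,1)$. The sharp linear rate for classical solutions is $E(t)=O(t^{-4/3})$ [St]. By (a), the same sharp exponent holds for $g(s)=\tanh s$ and for $g(s)=s+s^3$. The observability assumption of [PS] fails in this example.

Estimate (4) follows from observability of the Schrödinger equation [BZ, Mi]. It therefore holds on rectangles and on negatively curved closed surfaces, whenever $a\ge c>0$ on some non-empty open set [J, DJN]. In these geometries, cubic damping on an arbitrarily small open set gives $E(t)=O(1/t)$ for data in $D(A)$. This is the rate for cubic damping on the whole domain.

### 1.3. Optimality for individual solutions

**Theorem C.** *Let $\Omega\subset\mathbb R^n$ be a bounded domain, $0\le a\in L^\infty(\Omega)$, and $g(s)=|s|^{p-1}s$ with $p>1$.*

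**(a)** *Let $n=1$ and let $a$ be bounded below by a positive constant on some subinterval. For every non-zero $x_0\in D(A)$, the limit $\lim_{t\to\infty}t^{2/(p-1)}E(t)$ exists and lies in $(0,\infty)$.*

**(b)** *In every dimension, there is $c>0$ such that $\limsup_{t\to\infty}t^{2/(p-1)}E(t)\ge c$ for a residual set of data in $X$.*

**(c)** *In every dimension and for every integer $k\ge1$, a residual set of data in $D(A^k)$ satisfies $\limsup_{t\to\infty}t^\nu E(t)=\infty$ for all $\nu>2/(p-1)$.*

On an interval, (a) answers Haraux's first question positively, and his second negatively for non-zero strong solutions. Parts (b) and (c) show that the exponent cannot be improved on any domain, even with constants depending on the solution. For $n\ge2$ we do not prove a lower bound valid at all times.

## 2. Proof of Theorem A

**Lemma 1.** *Suppose $is\in\rho(A_1)$ and $\|(is-A_1)^{-1}\|\le m$. Then every $(z,x,u,y)\in\overline\Sigma$ satisfies*

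$$\|x\|\le m\|isx-z\|+m^{1/2}\|u+y\|.$$

*Proof.* By continuity it suffices to treat $\sigma=(z,x,u,y)\in\Sigma$. Put $x_1=(is-A_1)^{-1}(isx-z)$ and subtract from $\sigma$ an element $(A_1x_1,x_1,-y_1,y_1)$ of $\Sigma$. This leaves $u+y$ unchanged and reduces the claim to the case $z=isx$.

By (2), the Hermitian form

$$q(\sigma,\sigma')=\tfrac14\langle u+y,u'+y'\rangle-\tfrac12\langle z,x'\rangle-\tfrac12\langle x,z'\rangle$$

is non-negative on $\Sigma$. Take $x'=(is-A_1)^{-1}x$ and $\sigma'=(isx'-x,x',-y',y')\in\Sigma$. Then

$$q(\sigma,\sigma)=\tfrac14\|u+y\|^2,\qquad q(\sigma',\sigma')=\operatorname{Re}\langle x,x'\rangle\le m\|x\|^2,\qquad q(\sigma,\sigma')=\tfrac12\|x\|^2.$$

The Cauchy–Schwarz inequality for $q$ gives $\|x\|\le m^{1/2}\|u+y\|$. ∎

The next lemma uses the time cut-off and Plancherel argument of [BZ, Mi]. We will apply it to the non-linear trajectory itself, on windows whose length depends on the current energy. Long windows of this kind also appear in [Ph].

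**Lemma 2.** *Let $R\ge1$ and $i[-R,R]\subset\rho(A_1)$. Suppose that $x$ is $K$-Lipschitz on $[0,T]$ with non-increasing norm, that $u,y\in L^2(0,T;U)$, and that $(\dot x,x,u,y)\in\Sigma$ almost everywhere. Then*

$$\|x(T)\|\le\frac{\pi M(R)}{T}\|x(0)\|+\frac KR+\Big(\frac{2M(R)}T\int_0^T\|u+y\|^2dt\Big)^{1/2}.$$

*Proof.* Let $\chi(t)=\sin(\pi t/T)$ on $[0,T]$ and $\chi=0$ elsewhere. The Fourier transform of $\chi\cdot(\dot x,x,u,y)$ takes values in $\overline\Sigma$, and

$$is\,\widehat{\chi x}-\widehat{\chi\dot x}=\widehat{\chi'x}.$$

Use Lemma 1 for $|s|\le R$, and this identity alone for $|s|>R$. Since $M(R)\ge1/R$, we get for every $s$

$$\|\widehat{\chi x}\|\le M(R)\|\widehat{\chi'x}\|+R^{-1}\|\widehat{\chi\dot x}\|+M(R)^{1/2}\|\widehat{\chi(u+y)}\|.$$

Now apply Plancherel's theorem, using $\|\chi\|_2=\sqrt{T/2}$, $\|\chi'\|_2=(\pi/T)\sqrt{T/2}$ and the monotonicity of $\|x(\cdot)\|$. ∎

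**Lemma 3.** *There is $C_1$ such that $\|y\|+\|\phi(y)\|\le C_1\big(d(y)^{1/(p+1)}+d(y)\big)$ for all $y\in U$.*

*Proof.* For $\|y\|\le\delta_0$ this follows from (3), which also shows that $\phi$ is bounded on that ball. Let $\|y\|>\delta_0$. Monotonicity at the points $y$ and $\delta_0y/\|y\|$, together with (3), gives $d(y)\ge\delta_0^p\|y\|/C_0$. For $\|w\|\le\delta_0$, monotonicity then gives

$$\operatorname{Re}\langle\phi(y),w\rangle\le d(y)+\|\phi(w)\|\,\|y-w\|\le Cd(y).$$

Take the supremum over $w$. ∎

**Proof of (a).** Let $x$ be a solution with $\|x(0)\|\le K$ and $\|\dot x\|_\infty\le K$. By (2),

$$d(y(t))\le-\tfrac12\tfrac{d}{dt}\|x(t)\|^2\le K^2.$$

Lemma 3 therefore gives $\|y-\phi(y)\|^2\le Cd(y)^{2/(p+1)}$ along the solution.

Suppose $\|x(t_0)\|\le r\le K$, and put $R=8K/r$. Since $\int_{t_0}^\infty d(y)\,dt\le r^2/2$, Lemma 2 and Jensen's inequality yield

$$\|x(t_0+T)\|\le\frac{\pi M(R)}Tr+\frac r8+CM(R)^{1/2}\Big(\frac{r^2}T\Big)^{1/(p+1)}.$$

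This is at most $r/2$ for $T=C'R^{p-1}M(R)^{(p+1)/2}$, with $C'$ large and independent of $r$. Moreover $T\le2C'(\Lambda(2R)-\Lambda(R))$.

Iterating with $r=K,K/2,K/4,\dots$ gives $\|x(t)\|\le2^{-j}K$ for $t\ge2C'\Lambda(2^{j+3})$. Thus $\omega_K(t)\le16K/\Lambda^{-1}(t/(2C'))$.

For sharpness, take

$$X=U=\ell^2,\qquad Ae_k=ike_k,\qquad Be_k=k^{-\alpha/2}e_k,\qquad\phi(y)=\|y\|^{p-1}y.$$

Then $M(R)=O(R^\alpha)$. Let $c=\min\{1,K/2\}$. The solution starting at $ce_k/k$ has $\|\dot x(0)\|\le K$, and its norm solves $r'=-k^{-\alpha(p+1)/2}r^p\ge-k^{-\gamma}r$. Hence $\omega_K(k^\gamma)\ge c/(3k)$. ∎

**Proof of (b).** Sufficiency follows from (a). For necessity, Lemma 3 with $p=1$ gives, for all $y$ and all $\|w\|\le1/(2C_1)$,

$$\operatorname{Re}\langle w-\phi(y),y-w\rangle\le C_1\|w\|\big(d(y)^{1/2}+d(y)\big)-d(y)\le C\|w\|^2. \tag{5}$$

Suppose $0\ne\xi\in D(A_1)$ and $\|(is-A_1)\xi\|\le\eta\|\xi\|$, where $\eta\le1$. Normalise so that $\|\xi\|=r:=c_0/(1+|s|)$, with $c_0$ a small constant. Choose $w$ with $(A_1\xi,\xi,-w,w)\in\Sigma$. By (2), $\|w\|^2\le\eta r^2$.

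Apply well-posedness with $f=\xi-A_1\xi$. Then $x_0-\xi=z_0-A_1\xi$, so (2) and (5) give $\|x_0-\xi\|^2\le C\eta r^2$. Hence $\|x_0\|\le Cr$ and $\|z_0\|\le Cc_0$. Both are at most $K$ if $c_0$ is small.

Let $x$ be the resulting solution and put $\zeta(t)=x(t)-e^{ist}\xi$, so that $\|\zeta\|\le Cr$. Using (2) and (5) again,

$$\tfrac12\tfrac d{dt}\|\zeta\|^2\le C\|w\|^2+\eta r\|\zeta\|\le C\eta r^2.$$

Consequently $r\le\omega_K(t)+Cr\sqrt{(1+t)\eta}$. We have shown that

$$\omega_K(t)\le\frac{c}{1+|s|}\quad\Longrightarrow\quad\|\xi\|\le C(1+t)\|(is-A_1)\xi\|\ \text{ for all }\xi\in D(A_1). \tag{6}$$

An imaginary spectral point of $A_1$ lies on the boundary of the spectrum, so it is an approximate eigenvalue. Hence $\omega_K\to0$ implies $i\mathbb R\subset\rho(A_1)$. If $\omega_K(t)=O(t^{-1/\alpha})$, take $t=C(1+|s|)^\alpha$ in (6) to obtain the resolvent bound. ∎

## 3. Proof of Theorem B

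We recall the standard existence theory [Br, H1]. Equation (1) generates a semigroup of contractions on $X$. If $x_0=(\psi_0,v_0)\in D(A)$ and $ag(v_0)\in L^2$, the solution is Lipschitz, with

$$\|\dot x\|_\infty\le\|Ax_0\|+\|ag(v_0)\|_2,\qquad E'=-2\int_\Omega a\,vg(v).$$

For such data and $g(s)=|s|^{p-1}s$, the equation can be tested at almost every time against any $f\in H^1_0$ with $\int a|f|^{p+1}<\infty$.

Under either growth assumption of Theorem B, the map $v\mapsto g(v)$ sends bounded subsets of $H_0^1$ (or of $H^1$, on a manifold) to bounded subsets of $L^2$. The first component of $\dot x$ is $v$, and $Ax=\dot x+(0,ag(v))$. So there is $K'$, depending on $K$, such that

$$\|x(t)\|+\|A_\kappa x(t)\|\le K'\qquad(t\ge0,\ 0\le\kappa\le1).$$

If $n\le2$, the bound $\|e^{t\Delta}\|_{L^2\to L^\infty}\le C(1+t^{-1/2})$ gives $\|(R^2-\Delta)^{-1}\|_{L^2\to L^\infty}\le C/R$ for $R\ge1$. The velocity $w$ of $\xi\in D(A_\kappa^2)$ satisfies $\|\Delta w\|_2\le\|AA_\kappa\xi\|$. Hence

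$$\|w\|_\infty\le C\big(R\|\xi\|+\|A_\kappa\xi\|+R^{-1}\|A_\kappa^2\xi\|\big). \tag{7}$$

Define $M_\kappa$ like $M$, with $A_\kappa$ in place of $A_1$. The next lemma compares the non-linear and linear flows by an energy estimate, in the spirit of [H2]. The gain $\kappa$ of the linear flow is a free parameter.

**Lemma 4.** *Let $0<r\le K'$, $R=16K'/r$ and $0<\kappa\le1$, and suppose $i[-R,R]\subset\rho(A_\kappa)$. The time during which $r/2\le\|x(t)\|\le r$ is at most*

$$C\Big(\kappa^{-1}M_\kappa(R)+R^{p-1}\big(\kappa M_\kappa(R)\big)^{(p+1)/2}\Big),$$

*where $C$ is independent of $r$ and $\kappa$.*

*Proof.* Put $T=16\pi M_\kappa(R)$. Consider an interval of length $T$ on which $r/2\le\|x\|\le r$, and translate it to $[0,T]$. Let

$$\xi(t)=e^{tA_\kappa}R(R-A_\kappa)^{-1}x(0),$$

with velocity $w$. Then

$$\|\xi(0)-x(0)\|\le r/16,\qquad\|\xi\|\le r,\qquad\|A_\kappa\xi\|\le K',\qquad\|A_\kappa^2\xi\|\le2RK'.$$

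If $n\le2$, (7) gives $\|w\|_\infty\le CK'$.

Lemma 2, applied to the linear system with generator $A_\kappa$ (so $u+y=0$), gives $\|\xi(T)\|\le r/8$. Thus $\|x(T)-\xi(T)\|\ge3r/8$, and the energy identity for $x-\xi$ yields

$$\frac{r^2}{16}\le\int_0^T\!\!\int_\Omega a\,(\kappa w-g(v))(v-w).$$

Pointwise, we have

$$(\kappa w-g(v))(v-w)\le|w|\big(\kappa|v|+|g(v)|\big)-\kappa w^2\le\kappa v^2+\kappa^{-1}g(v)^2.$$

Write $d=vg(v)$.

- Where $|v|\le1$, the last expression is at most $C(\kappa d^{2/(p+1)}+d/\kappa)$.
- Where $|v|>1$ and assumption 1 holds, it is at most $Cd/\kappa$.
- Where $|v|>1$ and assumption 2 holds, we have $|v|+|g(v)|\le Cd$ and $w$ is bounded. So the middle expression is at most $Cd$.

With $D=\int_0^T\int_\Omega ad$, Hölder's inequality now gives

$$r^2\le C\big(\kappa T(D/T)^{2/(p+1)}+D/\kappa\big).$$

Therefore $D/T\ge c\min\{\kappa r^2/T,\ (r^2/(\kappa T))^{(p+1)/2}\}$. The values of $D$ over disjoint intervals of this kind sum to at most $r^2/2$. So the total time is at most $T+C\big(T/\kappa+r^{1-p}(\kappa T)^{(p+1)/2}\big)$. ∎

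**Proof of (a).** Take $\kappa=1$ in Lemma 4 and sum over dyadic $r$ as in Section 2. This gives the upper bounds.

For the converse, let $p=1$. The scalar version of (5) reads $(w-g(v))(v-w)\le Cw^2$. It holds for all $w$ under assumption 1, and for small $|w|$ under assumption 2.

Suppose $\xi_0\neq0$ and $\|(is-A_1)\xi_0\|\le\eta\|\xi_0\|$, with $\eta\le1/2$. Put $R=1+|s|$ and $\xi=(R-is)(R-A_1)^{-1}\xi_0$. Then $\|\xi-\xi_0\|\le\eta\|\xi_0\|$, and hence

$$\|(is-A_1)\xi\|\le3\eta\|\xi\|,\qquad\|A_1^j\xi\|\le6R^j\|\xi\|\quad(j=1,2).$$

Normalise so that $\|\xi\|=r=c_0/R$. The velocity $w$ of $\xi$ satisfies $\int a|w|^2\le3\eta r^2$. If $n\le2$, then also $\|w\|_\infty\le Cc_0$ by (7).

For small $c_0$, compare the solutions with data $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$ with $\operatorname{Re}(e^{ist}\xi)$ and $\operatorname{Im}(e^{ist}\xi)$, respectively. By the scalar inequality, each difference $\zeta$ satisfies $\frac d{dt}\|\zeta\|^2\le C\eta r^2$. Hence $r\le2\omega_K(t)+Cr\sqrt{t\eta}$. This gives (6), and we conclude as before. ∎

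**Proof of (b).** The following computation adapts the passage from Schrödinger observability to linear damped waves in [AL].

Let $|s|\le R$ with $R\ge1$, and let $x=(\psi,v)\in D(A)$. Let $x'=(\psi',v')$ be the spectral projection of $x$ onto the eigenvalues $i\lambda$ of $A$ with $|\lambda-s|\le\eta/R$. Here $\eta$ is a small fixed constant.

This window contains no pair $\pm\lambda$ with $\lambda\ne0$, so $\|x'\|\le\sqrt2\|v'\|_2$. Also $\|(\Delta+s^2)v'\|_2\le3\eta\|v'\|_2$, so (4) gives $\|x'\|\le C\|\sqrt av'\|_2$. Since $\|x-x'\|\le(R/\eta)\|(is-A)x\|$, we obtain

$$\|x\|\le C\big(R\|(is-A)x\|+\|\sqrt av\|_2\big).$$

Choose $\kappa=1/R$ and put $f=(is-A_\kappa)x$. Then $\|\sqrt av\|_2^2\le R\|f\|\|x\|$ and $(is-A)x=f-(0,av)/R$. Thus

$$\|x\|\le CR\|f\|+C(R\|f\|\|x\|)^{1/2},$$

and so $\|x\|\le CR\|f\|$. As in Section 2, it follows that $i[-R,R]\subset\rho(A_{1/R})$ and $M_{1/R}(R)\le CR$.

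The time bound in Lemma 4 is therefore $C(R^2+R^{p-1})$. Summing over dyadic $r$ finishes the proof. ∎

## 4. Proof of Theorem C(a)

From now on $g(s)=|s|^{p-1}s$ and $\mu=1/(p-1)$.

Over one period of the free string, the motion is approximately a gradient step for a homogeneous functional. Rayleigh quotients decrease along homogeneous gradient flows, a fact familiar from non-linear diffusion [BH]. We show that this monotonicity survives here, with summable errors.

Rescale so that $\Omega=(0,\pi)$. Then $e^{2\pi A}=I$. Let $Q=(0,2\pi)\times\Omega$, and let $\mathcal Fx\in L^2(Q)$ be the velocity of the free wave $e^{tA}x$. Put

$$\|f\|_a=\Big(\int_Qa|f|^{p+1}\Big)^{1/(p+1)},\qquad\Psi(x)=\|\mathcal Fx\|_a^{p+1}.$$

**Step 1: two estimates for free waves.** We claim that

$$\|x\|^{p+1}\le C\Psi(x),\qquad\|\mathcal Fx\|_\infty^{p+3}\le C\Psi(x)\|Ax\|^2. \tag{8}$$

By d'Alembert's formula, $(\mathcal Fx)(t,\xi)=h(t+\xi)-h(t-\xi)$. Here $h$ is $2\pi$-periodic with mean zero, $\|x\|^2=2\|h\|_2^2$ and $\|Ax\|^2=2\|h'\|_2^2$.

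The function $\Theta(\tau)=\|h(\cdot+\tau)-h\|_{p+1}$ is even and subadditive, and $\Psi(x)=\int_0^\pi a(\xi)\Theta(2\xi)^{p+1}d\xi$. Hence $\int_I\Theta\le C\Psi(x)^{1/(p+1)}$ for a fixed interval $I$.

Average the inequality $\Theta(\tau)\le\Theta(s+\tau)+\Theta(s)$ over $s$ in the left half of $I$. This gives $\Theta(\tau)\le C\Psi(x)^{1/(p+1)}$ for $0\le\tau\le|I|/2$. Subadditivity extends the bound to $0\le\tau\le2\pi$. Since $h$ has mean zero,

$$\|h\|_{p+1}\le\sup\Theta\le C\Psi(x)^{1/(p+1)}.$$

This proves the first claim. The second follows from $\|h\|_\infty^{(p+3)/2}\le C\int|h|^{(p+1)/2}|h'|$, which holds because $h$ has a zero, and the Cauchy–Schwarz inequality.

**Step 2: one period of the non-linear flow.** By Section 3, $\|Ax(t)\|$ is bounded. The linearly damped string is exponentially stable, so $M$ is bounded and Theorem B gives $E(t)=O(t^{-2\mu})$. The velocity is uniformly bounded, so $E'\ge-CE$ and $E$ never vanishes.

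Put $x_k=x(2\pi k)$, $E_k=\|x_k\|^2$ and $\Psi_k=\Psi(x_k)$. For fixed $k$, write

$$w=\mathcal Fx_k,\qquad v=\psi_t(2\pi k+\cdot)|_Q,\qquad z=x_k-x_{k+1},\qquad m_k=(\|v\|_\infty+\|w\|_\infty)^{p-1}.$$

Interpolation between $L^2$ and $H^1_0$ shows that $m_k\to0$. We take $k$ large from now on.

The velocity of $e^{tA}(0,f)$ is $\frac12(f(\cdot+t)+f(\cdot-t))$, where $f$ is extended to be odd and $2\pi$-periodic. This operator is a contraction on every $L^q(\Omega)$. Duhamel's formula therefore gives

$$z=\mathcal F^*(ag(v)),\qquad\|v-w\|_{L^q(Q)}+\|\mathcal Fz\|_{L^q(Q)}\le C\|ag(v)\|_{L^q(Q)}.$$

Take $q=\infty$ and $q=p+1$, and absorb the small terms. We obtain

$$\|v\|_\infty\le2\|w\|_\infty,\qquad\|v-w\|_a+\|\mathcal Fz\|_a\le Cm_k\|w\|_a. \tag{9}$$

By (9), Hölder's inequality and Taylor's formula,

$$\begin{aligned}
\langle z,x_k\rangle&=\int_Qag(v)w=\Psi_k(1+O(m_k)),\\
\|z\|^2&=\int_Qag(v)\mathcal Fz=\int_Qag(w)\mathcal Fz+O(m_k^2\Psi_k),\\
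\Psi_{k+1}&=\|w-\mathcal Fz\|_a^{p+1}=\Psi_k-(p+1)\int_Qag(w)\mathcal Fz+O(m_k^2\Psi_k).
\end{aligned}$$

In particular, $\|z\|^2=O(m_k\Psi_k)$.

Let $r_k=\Psi_k/E_k$, and note that $r_k\le Cm_k$. By the Cauchy–Schwarz inequality,

$$\|z\|^2\ge\langle z,x_k\rangle^2/E_k\ge\Psi_k(r_k-Cm_k^2).$$

Therefore

$$E_{k+1}=E_k\big(1-2r_k(1+O(m_k))\big),\qquad\Psi_{k+1}\le\Psi_k\big(1-(p+1)r_k+Cm_k^2\big). \tag{10}$$

The first-order terms cancel in the quotient $q_k=\Psi_k/E_k^{(p+1)/2}$, leaving

$$q_{k+1}\le(1+Cm_k^2)\,q_k. \tag{11}$$

**Step 3: the errors are summable.** By (8) and (9), $m_k^2\le C\Psi_k^\nu$ with $\nu=2(p-1)/(p+3)$. By (10), $\sum_{k\ge j}\Psi_k\le CE_j\le Cj^{-2\mu}$.

If $\nu\ge1$, this gives $\sum m_k^2<\infty$ at once. If $\nu<1$, Hölder's inequality gives

$$\sum_{j\le k<2j}\Psi_k^\nu\le Cj^{1-\nu-2\mu\nu}=Cj^{-(p-1)/(p+3)}.$$

Summing over dyadic $j$, we again get $\sum m_k^2<\infty$.

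By (11), $q_k$ converges to a finite limit $q_\infty$. By (8), $q_\infty>0$. The first relation in (10) now yields

$$E_{k+1}^{-(p-1)/2}-E_k^{-(p-1)/2}=(p-1)q_k(1+o(1))\longrightarrow(p-1)q_\infty.$$

Since $E$ is monotone, $t^{2\mu}E(t)\to\big(2\pi/((p-1)q_\infty)\big)^{2\mu}$. ∎

## 5. Proof of Theorem C(b) and (c)

Along a rapidly decaying solution, the linearised damping has small integral. By Liouville's formula, the linearised flow then contracts volumes slowly. We use this to construct a random high-frequency perturbation that decays slowly, and we conclude by Baire's theorem.

In this section **data are prescribed at time $t=1$**, and $\theta=\min\{2,p-1\}$. Constants $C$ depend only on $\Omega$, $a$ and $p$.

### 5.1. Preliminaries

Let $e_j$ be real orthonormal Dirichlet eigenfunctions, with $-\Delta e_j=\lambda_j^2e_j$. Let $P$ be the projection onto those with $\lambda_j\le\lambda$, and let $N$ be its rank. We always take $\lambda$ large.

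Weyl's law $N\sim c_\Omega\lambda^n$ holds on every bounded open set [FLW, Chapter 3]. The Dirichlet heat kernel at time $\lambda^{-2}$ is bounded by the Euclidean one. Hence

$$\sum_{j\le N}e_j^2\le C\lambda^n\le CN\quad\text{on }\Omega. \tag{12}$$

Let $X_N=\operatorname{ran}P\times\operatorname{ran}P\subset X$, which has dimension $2N$. The union $\mathcal D$ of these spaces is dense in $X$ and in each $D(A^k)$. Its elements have bounded velocity, so the facts recalled at the start of Section 3 apply to them.

The following is a standard estimate of Szegő type.

**Lemma 5.** *If $b\in L^\infty(\Omega)$, then $\|(I-P)bP\|_{HS}^2=o(N)$ as $\lambda\to\infty$.*

*Proof.* By (12), $\|bP\|_{HS}^2\le CN\|b\|_2^2$. So we may assume that $b\in C_c^\infty(\Omega)$. Then $\|(\Delta+\lambda_j^2)(be_j)\|_2\le C_b\lambda$ for $j\le N$.

Fix $\eta\in(0,1)$. If $\lambda_j\le(1-\eta)\lambda$, it follows that $\|(I-P)be_j\|_2\le C_b/(\eta\lambda)$. By Weyl's law, at most $(n\eta+o(1))N$ indices $j\le N$ remain, and each contributes at most $\|b\|_\infty^2$. Let $\lambda\to\infty$ and then $\eta\to0$. ∎

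**Lemma 6.** *For all real $v,w,z$, with the convention $|v|^0=1$,*

$$\begin{aligned}
\big(g(v+z)-g(v)\big)(w-z)&\le C\big(|w|^{p+1}+|v|^{p-1}w^2\big),\\
\big(g(v+z)-g(v)-g'(v)w\big)(w-z)&\le C\big(|w|^{p+1}+|v|^{p-1-\theta}|w|^{2+\theta}\big).
\end{aligned}$$

*Proof.* We use $|g(s)-g(s')|\asymp(|s|+|s'|)^{p-1}|s-s'|$. The first left-hand side is positive only when $z$ lies between $0$ and $w$, and the first bound follows.

For the second, define $z_*$ by $g(v+z_*)=g(v)+g'(v)w$. Then $|z_*|\le C|w|$. The left-hand side is positive only when $z$ lies between $z_*$ and $w$. In that case it is at most $|\mathcal R|\,|w-z_*|$, where

$$\mathcal R=g(v+w)-g(v+z_*)=g(v+w)-g(v)-g'(v)w.$$

If $|w|\ge|v|/2$, this product is at most $C|w|^{p+1}$. Otherwise $|\mathcal R|\le C|v|^{p-2}w^2$ and $|w-z_*|\le C|v|^{1-p}|\mathcal R|$. The product is then at most $C|v|^{p-3}w^4\le C|v|^{p-1-\theta}|w|^{2+\theta}$. ∎

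### 5.2. Random perturbations

Fix a solution $x$ with $x(1)\in\mathcal D$ and velocity $v$. If $\|x(t)\|\le\varepsilon t^{-\mu}$ at some time $t$, the energy identity and Hölder's inequality give

$$\int_t^{2t}\!\!\int_\Omega a|v|^\tau\le C\varepsilon^{2\tau/(p+1)}t^{1-\tau\mu}\qquad(0\le\tau\le p+1). \tag{13}$$

Let $b_0=ag'(v)$. Let $b=b_0\mathbf 1_S$, where $S$ is a measurable space-time set on which $v$ is bounded. Let $\Phi(t)$, with $\Phi(1)=I$, be the propagator on $X_N$ of

$$\dot Y=AY-(0,Pb(t)w),\qquad w=\text{the velocity of }Y.$$

Put $H(t)=\Phi(t)^*\Phi(t)$. Since $b\ge0$, the positive definite matrices $H(t)$ are non-increasing. Liouville's formula and (12) give

$$\log\det H(t)=-2\int_1^t\!\!\int_\Omega b\sum_{j\le N}e_j^2\ \ge\ -CN\int_1^t\!\!\int_\Omega b_0. \tag{14}$$

**Lemma 7.** *Let $Y(t)=\Phi(t)Y(1)$, where $Y(1)$ is a centred Gaussian vector in $X_N$. Suppose that $\operatorname{Cov}Y(t)\le N^{-1}\sigma(t)^2I$ on $[1,T]$, with $\sigma$ positive and non-increasing. Let $\tilde x$ solve (1) with data $x(1)+Y(1)$, and put $\zeta=\tilde x-x-Y$. Then*

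$$\mathbb E\|\zeta(T)\|^2\le C\big(I_1+I_2+\sigma(1)^2(I_3+I_4^2)\big),$$

*where*

$$I_1=\int_1^T\sigma^{p+1}dt,\qquad I_2=\int_1^T\sigma^{2+\theta}\int_\Omega a|v|^{p-1-\theta}\,dt,$$

$$I_3=\int_1^T\!\!\int_\Omega(b_0-b)\,dt,\qquad I_4=N^{-1/2}\int_1^T\|(I-P)b(t)P\|_{HS}\,dt.$$

*Proof.* Let $z$ be the velocity of $\tilde x-x$. Testing the equation for $\zeta$ against $z-w$ gives

$$\tfrac12\tfrac d{dt}\|\zeta\|^2=\int_\Omega\big(ag(v+z)-ag(v)-bw\big)(w-z)+\int_\Omega\big((I-P)bw\big)(w-z).$$

In the first integral, apply the second inequality of Lemma 6 on $S$ and the first inequality off $S$. The second integral is at most $\|(I-P)bw\|_2\|\zeta\|$. Since $\zeta(1)=0$, integration and Young's inequality give

$$\sup_{[1,T]}\|\zeta\|^2\le C\int_1^T\!\!\int_\Omega\Big(|w|^{p+1}+a|v|^{p-1-\theta}|w|^{2+\theta}+(b_0-b)w^2\Big)+C\Big(\int_1^T\|(I-P)bw\|_2\,dt\Big)^2.$$

By (12), the value of $w(t)$ at each point of $\Omega$ is a centred Gaussian of variance at most $C\sigma(t)^2$. Also

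$$\mathbb E\|(I-P)bw\|_2^2\le N^{-1}\sigma^2\|(I-P)bP\|_{HS}^2.$$

Take expectations, noting that $v$ and $b$ are deterministic, and use Minkowski's inequality in the last term. ∎

To select one realisation, let $\mathcal O$ be a neighbourhood of $x(1)$. Suppose that, for some $r>0$,

$$\mathbb E\|Y(T)\|^2\ge r^2,\qquad\mathbb E\|\zeta(T)\|^2\le\frac{r^2}{256},\qquad\mathbb P\big(\tilde x(1)\notin\mathcal O\big)\le\frac1{16}. \tag{15}$$

A centred Gaussian vector satisfies $\mathbb E\|Y\|^4\le3(\mathbb E\|Y\|^2)^2$. So the Paley–Zygmund inequality gives $\mathbb P(\|Y(T)\|\ge r/2)\ge3/16$. Markov's inequality gives $\mathbb P(\|\zeta(T)\|>r/4)\le1/16$. Hence (15) implies that some realisation satisfies

$$\tilde x(1)\in\mathcal O\qquad\text{and}\qquad\|\tilde x(T)-x(T)\|\ge r/4. \tag{16}$$

Below, $Z$ denotes a standard Gaussian vector in $X_N$.

### 5.3. Proof of (b)

Put $\beta=\theta\mu/(p+1)$. We choose parameters in the following order:

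1. small $\delta$ and then small $\varepsilon<\delta/8$, both in $(0,1)$ and depending only on $\Omega,a,p$;
2. large $T_*$, then large $L$, then large $\lambda$.

The sets

$$F_j=\{x(1)\in X:\ \|x(t)\|\le\varepsilon t^{-\mu}\text{ for all }t\ge j\},\qquad j\in\mathbb N,$$

are closed. Outside their union, $\limsup t^{2\mu}E(t)\ge\varepsilon^2$. So it suffices to show that each $F_j$ has empty interior.

Suppose that $F_j$ contains a non-empty open set $\mathcal O$. Choose $x(1)\in\mathcal O\cap\mathcal D$ and take $S=\{|v|\le L\}$. Constants $C_*$ may depend on this solution and on $j$, but not on $T_*$, $L$ or $\lambda$.

**Choice of a good time.** Summing (13) dyadically with $\tau=p-1$ gives

$$\int_1^{T_*}\!\!\int_\Omega b_0\le C_*+C\varepsilon^{2(p-1)/(p+1)}\log T_*.$$

For small $\varepsilon$ and large $T_*\ge j^2$, (14) therefore gives $\log\det H(T_*)\ge-\frac12N\beta\log T_*$. Define

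$$G(t)=I+\int_1^t\beta s^{\beta-1}H(s)\,ds,\qquad f(t)=\frac{t^\beta}{2N}\operatorname{tr}\big(G(t)^{-1}H(t)\big).$$

Then $G$ is increasing. Since $H$ is non-increasing and $H(1)=I$, we have $G(t)\ge t^\beta H(t)$, and so $0\le f\le1$. Moreover $(\log\det G)'=2N\beta f(t)/t$, whence

$$\int_1^{T_*}f(t)\frac{dt}t=\frac{\log\det G(T_*)}{2N\beta}\ge\log T_*+\frac{\log\det H(T_*)}{2N\beta}\ge\frac34\log T_*.$$

Consequently there is $T\in[\sqrt{T_*},T_*]$ with $f(T)\ge1/2$. This time may depend on $L$ and $\lambda$, but all the estimates below are uniform over $T\in[\sqrt{T_*},T_*]$.

**The perturbation.** Put

$$r=\delta T^{-\mu},\qquad Y(t)=rT^{\beta/2}N^{-1/2}\,\Phi(t)G(T)^{-1/2}Z.$$

Then $\mathbb E\|Y(T)\|^2=2r^2f(T)\ge r^2$, which is the first condition in (15).

For $t\le T$ we have $G(T)\ge t^\beta H(t)$, that is, $\|\Phi(t)G(T)^{-1/2}\|^2\le t^{-\beta}$. So Lemma 7 applies with $\sigma(t)=r(T/t)^{\beta/2}$. Since $\beta\le\mu$,

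$$\mathbb E\|Y(1)\|^2\le2\sigma(1)^2\le2T^{\beta-2\mu}\le2T_*^{-\mu/2}.$$

Hence the third condition in (15) holds for large $T_*$.

**The error.** We have $\beta(2+\theta)\le\beta(p+1)=\theta\mu\le1$. Therefore

$$I_1\le2Tr^{p+1}=2\delta^{p-1}r^2.$$

Summing (13) dyadically with $\tau=p-1-\theta$ gives

$$I_2\le r^{2+\theta}\big(C_*T^{\theta\mu/2}+CT^{\theta\mu}\big)=\delta^\theta r^2\big(C_*T^{-\theta\mu/2}+C\big).$$

For small $\delta$ and large $T_*$, these two terms contribute at most $r^2/512$ to the bound in Lemma 7.

Next, $\sigma(1)^2\le T_*^\beta r^2$. Bound $I_3$ and $I_4$ by the corresponding integrals over $[1,T_*]$. The first tends to zero as $L\to\infty$, because $b_0$ is integrable there. For fixed $L$, the second tends to zero as $\lambda\to\infty$, by Lemma 5 and dominated convergence. So we can choose $L$, and then $\lambda$, such that these terms also contribute at most $r^2/512$.

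All of (15) now holds. The solutions $x$ and $\tilde x$ in (16) both start in $F_j$, and $T\ge j$. Hence $\delta T^{-\mu}/4\le2\varepsilon T^{-\mu}$, which contradicts $\varepsilon<\delta/8$. ∎

### 5.4. Proof of (c)

Suppose that data in $D(A^k)$ give $E(t)=O(t^{-\nu})$ for some $\nu>2\mu$. Then they lie in one of the closed sets

$$F_j'=\{x(1)\in D(A^k):\ \|x(t)\|\le jt^{-\mu-1/j}\text{ for all }t\ge1\}.$$

Suppose that $F_j'$ contains a non-empty open subset $\mathcal O$ of $D(A^k)$, and choose $x(1)\in\mathcal O\cap\mathcal D$. By (13) with $\varepsilon=jt^{-1/j}$,

$$b_0\in L^1([1,\infty)\times\Omega),\qquad\int_1^T\!\!\int_\Omega a|v|^{p-1-\theta}\le C_*T^{\theta\mu}.$$

Take

$$S=\{|v|\le L,\ t\le L\},\qquad\sigma=T^{-\mu-1/(2j)},\qquad Y(t)=\sigma N^{-1/2}\Phi(t)Z.$$

Since $\Phi(t)$ is a contraction, Lemma 7 applies with this constant $\sigma$. By (14) and the arithmetic–geometric mean inequality,

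$$\mathbb E\|Y(T)\|^2=\sigma^2N^{-1}\operatorname{tr}H(T)\ge2\sigma^2(\det H(T))^{1/(2N)}\ge c_*^2\sigma^2,$$

where $c_*>0$ is independent of $L$, $\lambda$ and $T$. Put $r=c_*\sigma$.

Because $b_0$ is integrable and $b=0$ for $t>L$, we can choose $L$, and then $\lambda$, so that $I_3$ and $I_4$ contribute at most $r^2/512$ in Lemma 7 for every $T$.

Now let $T\to\infty$. We have

$$I_1+I_2\le\sigma^2\big(T\sigma^{p-1}+C_*(T^\mu\sigma)^\theta\big)=o(\sigma^2).$$

Since $\lambda$ is fixed, $Y(1)\to0$ in probability in $D(A^k)$. So (15) holds for large $T$, and (16) gives

$$\tfrac14c_*T^{-\mu-1/(2j)}\le2jT^{-\mu-1/j}.$$

This is false for large $T$. Each $F_j'$ is therefore nowhere dense. ∎
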